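\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ffi}{\varphi}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The multiplicity conjecture for multigraded modules}
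\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Multiplicity conjecture of Herzog, Huneke, and Srinivasan is a theorem for the standard
grading, by way of Boij--S\"oderberg theory. We prove it for every positive grading by
$\Z^s$, where no such theory is available: the multidegree of a module is bounded,
coefficient by coefficient, by the shifts in its minimal free resolution. In fact, each step
of the resolution may be measured with its own weight. We determine when the bounds are
attained, give a lower bound that needs no Cohen-Macaulay hypothesis, and extend the upper
bound to resolutions on toric varieties and to inhomogeneous ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R = k[x_1,\dots,x_n]$ be a polynomial ring over a field, graded by $\Z^s$ so that the
variables are homogeneous. A {\em weight} is a homomorphism $\lambda \colon \Z^s \to \Z$ with
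$\lambda(\deg x_i) \geq 0$ for all $i$. It is {\em positive} if all these inequalities are
strict. We assume throughout that a positive weight exists. Let $N \neq 0$ be a finitely
generated graded $R$-module of codimension $c \geq 1$, with minimal free resolution
\[
0 \to F_p \to \dots \to F_0 \to N \to 0, \qquad F_j = \bigoplus_{b \in B_j} R(-d_b).
\]
For a weight $\lambda$, let $m_j(\lambda)$ and $M_j(\lambda)$ be the least and the greatest
of the numbers $\lambda(d_b)$, $b \in B_j$. We call $F_j$ {\em $\lambda$-pure} if
$m_j(\lambda) = M_j(\lambda)$.

The role of the multiplicity is played by the {\em multidegree} (see \cite[Chapter 8]{MS} and
\cite{CCC}), which is the following form of degree $c$ in $t = (t_1,\dots,t_s)$:
\[
\cC(N;t) = \frac{(-1)^c}{c!} \sum_j (-1)^j \sum_{b \in B_j} \langle d_b, t \rangle^c .
\]
For subschemes of products of projective spaces its coefficients are the classical
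multidegrees, or mixed multiplicities. We will work with its polarization. For weights
$\bl = (\lambda_1,\dots,\lambda_c)$ set
\begin{equation} \label{def-e}
e_{\bl}(N) = (-1)^c \sum_j (-1)^j \sum_{b \in B_j} \lambda_1(d_b) \cdots \lambda_c(d_b).
\end{equation}
If the grading is standard and each $\lambda_j$ is the identity of $\Z$, then $e_{\bl}(N)$ is
$c!$ times the multiplicity $e(N)$.

Suppose for the moment that the grading is standard and that $N$ has $\beta_0$ minimal
generators, all of degree zero. The Multiplicity conjecture then reads
\begin{equation} \label{classical}
\frac{\beta_0}{c!} \prod_{j=1}^c m_j \leq e(N) \leq \frac{\beta_0}{c!} \prod_{j=1}^c M_j,
\end{equation}
where $N$ is required to be Cohen-Macaulay for the first inequality. It grew out of the
formula of Huneke and Miller \cite{HM} and was stated for cyclic modules in \cite{HS}.
Migliore, Nagel, and R\"omer \cite{MNR} proposed extending it to modules (where the factor
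$\beta_0$ is needed), conjectured that equality forces a pure resolution, and looked for a
substitute for the lower bound when $N$ is not Cohen-Macaulay. Following the program of Boij
and S\"oderberg \cite{BS1}, the inequalities (\ref{classical}) and the statement about
equality were proved by Eisenbud and Schreyer \cite{ES} in the Cohen-Macaulay case and by
Boij and S\"oderberg \cite{BS2} in general.

These proofs decompose a Betti table into pure tables. No such decomposition is known for
general multigradings, and the cone of Betti tables is already intricate for bigraded modules
in two variables; see \cite{BF} and \cite{EE}. One can specialize a multigrading along a single
weight and apply (\ref{classical}). However, this only bounds the values of $\cC(N;t)$, not
its coefficients, and the loss can be exponential in $c$ (Example \ref{ex-tensor}). To our
knowledge, no multigraded form of the conjecture has been established. Our main result
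provides one. We write $a_+ = \max\{a,0\}$.

\begin{theorem} \label{thm-main}
Let $\lambda_1,\dots,\lambda_c$ be any weights, and put $m_j = m_j(\lambda_j)$ and
$M_j = M_j(\lambda_j)$. Then:
\begin{itemize}
\item[(a)] $\displaystyle e_{\bl}(N) \leq \sum_{b \in B_0} \prod_{j=1}^c
\bigl(M_j - \lambda_j(d_b)\bigr)$.
\item[(b)] $\displaystyle e_{\bl}(N) \geq \sum_{b \in B_0} \prod_{j=1}^c
\bigl(m_j - \lambda_j(d_b)\bigr)_+ - \sum_{b \in B_{c+1}} \prod_{j=1}^c
\bigl(\lambda_j(d_b) - m_j\bigr)$.
\end{itemize}
\end{theorem}

The last sum is empty exactly when $N$ is Cohen-Macaulay. Notice that the $j$-th step of the
resolution is measured by $\lambda_j$ alone. Since $e_{\bl}(N)$ is symmetric in the weights,
each of their orderings gives a bound. Summing over the coordinate weights, we get the literal
analogue of (\ref{classical}).

\begin{corollary} \label{cor-coeff}
Assume that $\deg x_i \in \N^s$ for all $i$ and that $N$ has $\beta_0$ minimal generators,
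all of degree zero. Let $\mathbf m_j, \mathbf M_j \in \N^s$ be the componentwise minimum and
maximum of the shifts in $F_j$. Then, coefficient by coefficient,
\[
\frac{\beta_0}{c!} \prod_{j=1}^c \langle \mathbf m_j, t \rangle \leq \cC(N;t) \leq
\frac{\beta_0}{c!} \prod_{j=1}^c \langle \mathbf M_j, t \rangle,
\]
where $N$ is required to be Cohen-Macaulay for the first inequality.
\end{corollary}

These statements are proved in Section \ref{sec-bounds}, along with bounds that start from an
arbitrary step of the resolution. For complete intersections, Theorem \ref{thm-main} becomes
the inequalities of Jurkat and Ryser for permanents (Example \ref{ex-per}).

In Section \ref{sec-sharp} we settle the question of equality for positive weights (Theorem
\ref{thm-sharp}). The upper bound is attained if and only if $N$ is Cohen-Macaulay and $F_j$
is $\lambda_j$-pure for $j = 1,\dots,c$. For a Cohen-Macaulay module, the same condition
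governs the lower bound. This is a new kind of purity: the resolution need not be pure for any
one of the weights.

In Section \ref{sec-complexes} we show that the upper bound needs neither an exact complex nor
a grading. It holds for resolutions by sums of line bundles on smooth projective toric
varieties (Corollary \ref{cor-toric}). It also holds for the isolated zeros of an arbitrary
ideal of $k[x_1,\dots,x_n]$: if the first $j$ steps of some free resolution have degree at most
$M_j$, then there are at most $M_1 \cdots M_n / n!$ such zeros (Corollary \ref{cor-affine}).

All proofs rest on the construction in Section \ref{sec-lines}. We pull the resolution back to
a product of projective lines, one line for each weight, and compute the cohomology of a
single twist. The use of line bundles on products of projective spaces comes from Eisenbud and
Schreyer, whose supernatural bundles are direct images of them \cite{ES}. Pairing a free
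complex with a sheaf is also the basis of the work of Eisenbud and Erman \cite{EE}, which
includes a toric version. The new points are that the lines may carry different weights, and
that on a product of $c$ lines the multidegree is the dimension of a cohomology group, which
can be estimated directly. No decomposition of Betti tables is used, so we also get a short
proof of (\ref{classical}).


\section{Pulling back to a product of lines} \label{sec-lines}

In this section we attach to a graded free complex a complex of vector spaces whose terms can
be read off from the shifts. Fix weights $\bl = (\lambda_1,\dots,\lambda_r)$, where $r \geq 1$
is arbitrary, and write $\bl(d) = (\lambda_1(d),\dots,\lambda_r(d)) \in \Z^r$.

Take $r$ pairs of variables $(u_l,v_l)$. For $i = 1,\dots,n$, let $\sigma_i$ be the generic
form of multidegree $\bl(\deg x_i)$ in these pairs. Thus the coefficients of
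$\sigma_1,\dots,\sigma_n$ are independent indeterminates. Let $K$ be the field that they
generate over $k$, and put $Y = (\PP^1_K)^r$. The substitution $x_i \mapsto \sigma_i$ is a
homomorphism $R \to K[u,v]$ that sends degree $d$ to degree $\bl(d)$. For a finitely generated
graded $R$-module $Q$, we denote by $\wt Q$ the sheaf on $Y$ associated to
$Q \otimes_R K[u,v]$. In particular, $\wt{R(-d)} = \cO_Y(-\bl(d))$.

On a standard affine chart $\Spec K[y_1,\dots,y_r]$ of $Y$, the sheaf $\wt Q$ corresponds to
$Q \otimes_R K[y]$, where $x_i$ maps to the dehomogenization of $\sigma_i$. Each point of the
chart lies over a prime ideal of $R$ by means of this map.

\begin{lemma} \label{lem-flat}
\begin{itemize}
\item[(a)] On each chart, $R \to K[y]$ is flat. Hence $Q \mapsto \wt Q$ is exact, and a point
of codimension $h$ lies over a prime of height at most $h$.
\item[(b)] If $r = c = \codim N$, then $\wt N$ has finite support and
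$\dim_K H^0(Y,\wt N) = e_{\bl}(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the polynomial ring over $k$ in all the coefficients. The dehomogenization of
$\sigma_i$ is the sum of its constant coefficient and of terms that involve none of the $n$
constant coefficients. So we may use the $\sigma_i$ in place of these $n$ variables of $A[y]$,
and $A[y]$ is a polynomial ring over $R$. Since $K[y]$ is a localization of $A[y]$, it is flat
over $R$. The claim about heights follows from going-down.

For (b), note that by (a) the support of $\wt N$ has codimension at least $c$, so it is
finite. Thus $\dim_K H^0(Y,\wt N) = \chi(\wt N(-1,\dots,-1))$. We compute this from the
resolution $\wt F_\bullet$. Since $\chi(\cO_{\PP^1}(-a-1)) = -a$, the result is (\ref{def-e}).
\end{proof}

For $z \in \Z^r$ and $d \in \Z^s$ we set
\[
L_z = \cO_Y(z_1-1,\dots,z_r-1),
\]
\[
q_z(d) = \# \{ l : \lambda_l(d) > z_l \}, \qquad
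w_z(d) = \prod_{l=1}^r |z_l - \lambda_l(d)| .
\]
By the K\"unneth formula, the line bundle $L_z(-\bl(d))$ has cohomology only in degree
$q_z(d)$, and this group has dimension $w_z(d)$. In particular, all its cohomology vanishes
as soon as $\lambda_l(d) = z_l$ for one index $l$.

Let now $(F_\bullet,\ffi)$ be any bounded complex of finitely generated graded free modules
$F_j = \bigoplus_{b \in B_j} R(-d_b)$, with $F_j = 0$ for $j < 0$. For $b \in B_j$ and
$b' \in B_{j'}$ with $j < j'$, we write $b \prec b'$ if there are basis elements
$b = b_j, b_{j+1},\dots,b_{j'} = b'$ with $b_i \in B_i$ such that $b_{i-1}$ occurs in
$\ffi(b_i)$ with a nonzero coefficient, for $j < i \leq j'$. We then say that $b$ is
{\em below} $b'$ and that $b'$ is {\em above} $b$.

\begin{proposition} \label{prop-V}
For each $z \in \Z^r$ there is a complex $(V(z),\partial)$ of $K$-vector spaces, with
$V(z) = \bigoplus_b V_b$, that has the following properties.
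\begin{itemize}
\item[(a)] For $b \in B_j$, the space $V_b$ has dimension $w_z(d_b)$ and lies in homological
degree $j - q_z(d_b)$.
\item[(b)] $\partial V_{b'} \subset \bigoplus_{b \prec b'} V_b$ for every $b'$.
\item[(c)] $H_i(V(z)) \cong \HH^{-i}(Y, \wt F_\bullet \otimes L_z)$ for all $i$.
\item[(d)] The sum $U$ of those $V_b$ with $b \in B_0$ that lie in degree zero is
$H^0(Y,\wt F_0 \otimes L_z)$. It consists of cycles, and $U \to H_0(V(z))$ is the map induced
by the inclusion $F_0 \subset F_\bullet$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(C_b,\delta)$ be the \v Cech complex of $L_z(-\bl(d_b))$ for the standard cover, and let
$V_b$ be its cohomology. The hypercohomology in (c) is computed by $C = \bigoplus_b C_b$, where
$C_b$ is shifted by $j$ if $b \in B_j$, with differential $\delta + \ffi$ and the usual signs.
As $K$ is a field, we can choose chain maps $\iota \colon V_b \to C_b$ and
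$\pi \colon C_b \to V_b$ and a homotopy $h \colon C_b \to C_b$ such that $\pi \iota = 1$ and
$\iota \pi = 1 + \delta h + h \delta$. The operator $h \ffi$ lowers $j$, so it is nilpotent.
The homological perturbation lemma (see \cite{Cr}, or \cite[Lemma 3.5]{EFS}) then says that
\[
\partial = \sum_{i \geq 0} \pi \ffi (h \ffi)^i \iota
\]
is a differential on $\bigoplus_b V_b$, and that $\iota' = \sum_{i \geq 0} (h\ffi)^i \iota$
is a quasi-isomorphism from this complex to $C$. This gives (a) and (c). The maps $\iota$,
$\pi$, and $h$ do not change $b$, which gives (b). Finally, $\ffi$ vanishes on $F_0$, so on
$U$ we have $\partial = 0$ and $\iota' = \iota$. This is (d).
\end{proof}

If $F_\bullet$ is a resolution of $N$, then $H_i(V(z)) = H^{-i}(Y,\wt N \otimes L_z)$. In
particular, $H_1(V(z)) = 0$, and the map in (d) is the natural map
\[
\rho_z \colon H^0(Y,\wt F_0 \otimes L_z) \to H^0(Y,\wt N \otimes L_z).
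\]
If in addition $r = c$, then the target has dimension $e_{\bl}(N)$ for every $z$.


\section{Bounds for the multidegree} \label{sec-bounds}

From now until the end of Section \ref{sec-sharp}, $F_\bullet$ is the minimal free resolution
of $N$. In this section we take $r = c$. Every $z \in \Z^c$ gives a pair of bounds, and Theorem
\ref{thm-main} will follow by choosing $z$ so that most terms disappear. Put
\[
P_i(z) = \dim_K V(z)_i = \sum_j \ \sum_{b \in B_j, \ q_z(d_b) = j-i} w_z(d_b).
\]

\begin{theorem} \label{thm-z}
For all weights $\lambda_1,\dots,\lambda_c$ and all $z \in \Z^c$ we have
\[
\sum_{b \in B_0} \prod_{l=1}^c \bigl(z_l - \lambda_l(d_b)\bigr)_+ - P_1(z)
\leq e_{\bl}(N) \leq P_0(z).
\]
\end{theorem}

\begin{proof}
We have $e_{\bl}(N) = \dim_K H_0(V(z)) \leq P_0(z)$. The sum on the left is the dimension of
$U$. The kernel of $\rho_z \colon U \to H_0(V(z))$ consists of boundaries, so its dimension is
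at most $P_1(z)$.
\end{proof}

To choose $z$, we need the following elementary facts about shifts.

\begin{lemma} \label{lem-order}
Let $\lambda$ be a weight, and let $b \in B_j$.
\begin{itemize}
\item[(a)] If $b \prec b'$, then $\lambda(d_b) \leq \lambda(d_{b'})$. The inequality is strict
if $\lambda$ is positive.
\item[(b)] For $0 \leq l < j$, some element of $B_l$ is below $b$. For $j < l \leq c$, some
element of $B_l$ is above $b$.
\item[(c)] We have $\lambda(d_b) \geq m_l(\lambda)$ for $0 \leq l \leq j$, and
$\lambda(d_b) \leq M_l(\lambda)$ for $j \leq l \leq c$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the entries of $\ffi$ are homogeneous elements of $(x_1,\dots,x_n)$.
By minimality, $\ffi(b) \neq 0$ if $j \geq 1$, and the first half of (b) follows by induction.
Suppose that $b$ occurs in no $\ffi(b')$ with $b' \in B_{j+1}$. Then the dual basis element is
a cocycle in $F_\bullet^*$. By minimality it is not a coboundary, so $\Ext^j_R(N,R) \neq 0$
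and $j \geq c$. The second half of (b) follows by induction. Part (c) is a consequence of (a)
and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For (a), take $z = (M_1,\dots,M_c)$ and let $b \in B_j$. If $1 \leq j \leq c$, then
$\lambda_l(d_b) \leq z_l$ for all $l \geq j$, by Lemma \ref{lem-order}(c). Hence
$q_z(d_b) \leq j-1$. The same inequality is trivially true if $j > c$. Thus only $B_0$
contributes to $P_0(z)$. For $b \in B_0$ we have $\lambda_l(d_b) \leq z_l$ for all $l$, so
$P_0(z)$ is the sum in (a).

For (b), take $z = (m_1,\dots,m_c)$ and let $b \in B_j$. Now $\lambda_l(d_b) \geq z_l$ for
$1 \leq l \leq \min\{j,c\}$. Hence either $w_z(d_b) = 0$ or $q_z(d_b) \geq \min\{j,c\}$. Thus
only $B_{c+1}$ contributes to $P_1(z)$, and $P_1(z)$ is the last sum in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-coeff}]
The coordinate functions $\varepsilon_1,\dots,\varepsilon_s$ are weights. Expanding
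$\langle d_b,t \rangle^c$ gives
\begin{equation} \label{expand}
c! \, \cC(N;t) = \sum_{a_1,\dots,a_c = 1}^s
e_{(\varepsilon_{a_1},\dots,\varepsilon_{a_c})}(N) \, t_{a_1} \cdots t_{a_c}.
\end{equation}
By Theorem \ref{thm-main}, the coefficient of each summand is at most
$\beta_0 \prod_j M_j(\varepsilon_{a_j})$. If $N$ is Cohen-Macaulay, it is at least
$\beta_0 \prod_j m_j(\varepsilon_{a_j})$. It remains to add up these inequalities.
\end{proof}

Theorem \ref{thm-main} measures all shifts from the generators of $N$. One can just as well
start from any $F_i$ with $i \leq c$. For pure resolutions over a standard graded ring, the
next result reduces to the formulas of Herzog and K\"uhl \cite{HK}. Related bounds in the
standard graded case are in \cite[Section 4]{MNR} and \cite{R}.

\begin{theorem} \label{thm-middle}
Let $0 \leq i \leq c$. Let $\bl$ consist of $c$ weights $\lambda_l$, indexed by
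$l \in \{0,\dots,c\} \setminus \{i\}$, and put $m_l = m_l(\lambda_l)$ and
$M_l = M_l(\lambda_l)$. Then
\[
e_{\bl}(N) \leq \sum_{b \in B_i} \ \prod_{l<i} \bigl(\lambda_l(d_b) - m_l\bigr)
\prod_{l>i} \bigl(M_l - \lambda_l(d_b)\bigr).
\]
If $N$ is Cohen-Macaulay, then also
\[
e_{\bl}(N) \geq \sum_{b \in B_i} \ \prod_{l<i} \bigl(\lambda_l(d_b) - M_l\bigr)_+
\prod_{l>i} \bigl(m_l - \lambda_l(d_b)\bigr)_+ .
\]
\end{theorem}

\begin{proof}
For the upper bound, take $z_l = m_l$ for $l<i$ and $z_l = M_l$ for $l>i$. Let $b \in B_j$
with $w_z(d_b) \neq 0$, and apply Lemma \ref{lem-order}(c). If $j > i$, then no index
$l \geq j$ is counted in $q_z(d_b)$, so $q_z(d_b) \leq j-1$. If $j < i$, then every index
$l \leq j$ is counted, so $q_z(d_b) \geq j+1$. If $j = i$, then exactly the indices $l < i$ are
counted. Hence $P_0(z)$ is the stated sum.

For the lower bound, take $z_l = M_l$ for $l<i$ and $z_l = m_l$ for $l>i$. Let $E$ be the set
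of those $b \in B_i$ whose term in the sum is positive. The space
$V_E = \bigoplus_{b \in E} V_b$ lies in degree zero, and its dimension is this sum. Fix
$b \in E$.

Let $b' \in B_j$ be above $b$, so that $i < j \leq c$. Then
$\lambda_l(d_{b'}) \geq \lambda_l(d_b) > z_l$ for $l < i$, and $\lambda_l(d_{b'}) \geq z_l$
for $i < l \leq j$. So $V_{b'}$ is zero or lies in degree at most zero. Hence all boundaries
have zero component in $V_E$.

Let $b' \in B_j$ be below $b$. Then $\lambda_l(d_{b'}) \leq \lambda_l(d_b) < z_l$ for $l > i$,
and $\lambda_l(d_{b'}) \leq z_l$ for $j \leq l < i$. So $V_{b'}$ lies in degree at least zero.
Hence $V_E$ consists of cycles, and it embeds in $H_0(V(z))$.
\end{proof}

\begin{example} \label{ex-per}
Let $f_1,\dots,f_c$ be a homogeneous regular sequence and $N = R/(f_1,\dots,f_c)$. Put
$A = (\lambda_l(\deg f_i))_{l,i}$. Applied to the Koszul complex, (\ref{def-e}) is Ryser's
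formula for the permanent, so $e_{\bl}(N) = \per A$. The numbers $m_j$ and $M_j$ are the sums
of the $j$ smallest and of the $j$ largest entries in the $j$-th row of $A$. In this case the
inequalities $\prod m_j \leq \per A \leq \prod M_j$ are those of Jurkat and Ryser \cite{JR}.

If $N$ is any module of finite length, then a composition series gives
$e_{\bl}(N) = \length(N) \cdot \per(\lambda_l(\deg x_i))$. So for a monomial ideal $I$ of
finite colength and any $n \times n$ matrix $A$ of nonnegative integers with rows
$\lambda_1,\dots,\lambda_n$, we get
\[
\prod_{j=1}^n m_j(\lambda_j) \leq \per A \cdot \dim_k R/I \leq \prod_{j=1}^n M_j(\lambda_j).
\]
\end{example}

\begin{example} \label{ex-tensor}
Let $R = k[x_1,y_1,\dots,x_g,y_g]$, let $a \geq 1$, and let
$I = (x_1,y_1)^a + \dots + (x_g,y_g)^a$. The colength of $I$ is $(a(a+1)/2)^g$. Let
$\lambda_{2i-1} = \lambda_{2i}$ be the degree in $x_i,y_i$. Then
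$e_{\bl}(R/I) = 2^g \dim_k R/I$, and Theorem \ref{thm-main} gives
$\dim_k R/I \leq a(a+1)^{2g-1}/2^g$. With $z = (a,a+1,\dots,a,a+1)$, Theorem \ref{thm-z} gives
the exact value.

Let us compare this with what (\ref{classical}) yields for a single positive weight on the
variables. Let $\omega_i$ be the larger of the weights of $x_i$ and $y_i$, and let $\omega$ be
the average of the $\omega_i$. Then $M_j \geq \min\{j,g\} \, a \, \omega$, and the product of
the weights of the variables is at most $\omega^{2g}$. So the resulting upper bound for the
colength is never less than $g! \, g^g a^{2g}/(2g)!$. For large $a$ and $g$, this exceeds the
colength by a factor of about $(e/2)^g/\sqrt 2$.
\end{example}

\begin{example}
Two skew lines in $\PP^3$ violate the lower bound in (\ref{classical}), as recalled in
\cite{MNR}. Here $m_1 = 2$, $m_2 = 3$, and $F_3 = R(-4)$. Theorem \ref{thm-main}(b) reads
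$2! \cdot 2 \geq 2 \cdot 3 - (4-2)(4-3)$, which is an equality.
\end{example}


\section{When the bounds are attained} \label{sec-sharp}

The purpose of this section is to extend the characterization of equality in
(\ref{classical}). No assumption is made on the degrees of the generators of $N$.

\begin{theorem} \label{thm-sharp}
Let $\lambda_1,\dots,\lambda_c$ be positive weights. The following conditions are equivalent:
\begin{itemize}
\item[(i)] Equality holds in Theorem \ref{thm-main}(a).
\item[(ii)] $N$ is Cohen-Macaulay and equality holds in Theorem \ref{thm-main}(b).
\item[(iii)] $N$ is Cohen-Macaulay and $F_j$ is $\lambda_j$-pure for $j = 1,\dots,c$.
\end{itemize}
\end{theorem}

The idea is to move $z$ next to a shift that violates purity. The following lemma lets us move
it back.

\begin{lemma} \label{lem-move}
\begin{itemize}
\item[(a)] Let $r = c$ and $z \leq z'$ componentwise. If $\rho_z$ is surjective, then so is
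$\rho_{z'}$. If $\rho_{z'}$ is injective, then so is $\rho_z$.
\item[(b)] Let $r \geq c$ and $z \in \Z^r$. If the map $\rho_{(z_1,\dots,z_c)}$ for the weights
$\lambda_1,\dots,\lambda_c$ is injective, then so is the map $\rho_z$ for the weights
$\lambda_1,\dots,\lambda_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose a nonzero form of multidegree $z'-z$ that vanishes at no point of the finite
support of $\wt N$. This is possible because $K$ is infinite. Multiplication by this form
commutes with $\rho$. It is injective on the sources and bijective on the targets.

For (b), restrict to the generic fiber of the projection of $(\PP^1_K)^r$ onto its last $r-c$
factors. A nonzero element of $\ker \rho_z$ remains nonzero there. The $\sigma_i$ restrict to
forms in the first $c$ pairs of variables. Their coefficients are algebraically independent
over $k$, because each of them is linear in its own set of indeterminates. Hence, on the generic
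fiber, we obtain the construction for $\lambda_1,\dots,\lambda_c$ up to an extension of the
ground field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
If (iii) holds, then $m_j = M_j$ for $j = 1,\dots,c$. So the two bounds of Theorem
\ref{thm-main} coincide, and (i) and (ii) follow.

Assume (i), and put $M = (M_1,\dots,M_c)$. We saw in the proof of Theorem \ref{thm-main} that
$V(M)_0 = U$. So $\rho_M$ is surjective, and (i) says that it is also injective. Suppose that
(iii) fails. If one of the modules $F_j$ with $1 \leq j \leq c$ is not $\lambda_j$-pure, take
the least such $j$ and choose $b \in B_j$ with $\lambda_j(d_b) < M_j$. Otherwise $p > c$, and
we take $j = c+1$ and any $b \in B_{c+1}$. In both cases $F_l$ is $\lambda_l$-pure for
$1 \leq l < j$. Since the weights are positive, Lemma \ref{lem-order} gives
\begin{equation} \label{pos-upper}
\lambda_l(d_b) > M_l \quad \text{for } 1 \leq l < j, \qquad
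\lambda_l(d_b) < M_l \quad \text{for } j \leq l \leq c.
\end{equation}
We now work with $r = p$ lines, choosing any positive weights $\lambda_{c+1},\dots,\lambda_p$.
Define $z \in \Z^p$ by
\[
z_l = M_l \quad \text{for } l < j, \qquad z_l = \lambda_l(d_b) + 1 \quad \text{for } l \geq j.
\]
Then $V_b \neq 0$, and it lies in degree one. If $b'$ is above $b$, then
$\lambda_l(d_{b'}) \geq z_l$ for all $l$. So either $V_{b'} = 0$, or $q_z(d_{b'}) = p$ and
$V_{b'}$ lies in degree at most zero. Therefore no nonzero element of $V_b$ is a boundary. As
$H_1(V(z)) = 0$, it follows that $\partial$ is injective on $V_b$.

By purity, $V_{b'} = 0$ for all $b' \in B_l$ with $1 \leq l < j$. Hence $\partial V_b$ is a
nonzero space of boundaries inside $U$, and $\rho_z$ is not injective. But (\ref{pos-upper})
shows that $z_l \leq M_l$ for all $l \leq c$. By Lemma \ref{lem-move}, this contradicts the
injectivity of $\rho_M$.

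Assume (ii), and put $m = (m_1,\dots,m_c)$. Now $r = c = p$. We have $P_1(m) = 0$, so $\rho_m$
is injective, and (ii) says that it is also surjective. Suppose that (iii) fails. Take the
greatest $j$ with $1 \leq j \leq c$ such that $F_j$ is not $\lambda_j$-pure, and choose
$b \in B_j$ with $\lambda_j(d_b) > m_j$. Lemma \ref{lem-order} gives
\[
\lambda_l(d_b) > m_l \quad \text{for } 1 \leq l \leq j, \qquad
\lambda_l(d_b) < m_l \quad \text{for } j < l \leq c.
\]
Define $z \geq m$ by
\[
z_l = \lambda_l(d_b) - 1 \quad \text{for } l \leq j, \qquad z_l = m_l \quad \text{for } l > j.
\]
Then $V_b \neq 0$, and it lies in degree zero. If $b'$ is below $b$, then $q_z(d_{b'}) = 0$,
so $V_{b'}$ lies in degree at least zero. Thus $V_b$ consists of cycles. If $b'$ is above $b$,
then $V_{b'} = 0$ by purity. Thus all boundaries have zero component in $V_b$, and so do all
elements of $U$, because $j \geq 1$. It follows that $\rho_z$ is not surjective, which
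contradicts Lemma \ref{lem-move}(a).
\end{proof}

\begin{example}
Let $I$ be the ideal of maximal minors of a generic $a \times (a+1)$ matrix $(x_{ij})$, where
$a \geq 2$, with the grading by rows and columns. Choose positive integers
$\mu_1,\dots,\mu_a$ and $\nu_1,\dots,\nu_{a+1}$, and define weights by
$\lambda_1(\deg x_{ij}) = \mu_i$ and $\lambda_2(\deg x_{ij}) = \nu_j$. Put $\mu = \sum \mu_i$
and $\nu = \sum \nu_j$. In the Hilbert-Burch resolution, $(\lambda_1,\lambda_2)$ takes the
values $(\mu,\nu-\nu_j)$ on the shifts of $F_1$ and the values $(\mu+\mu_i,\nu)$ on the shifts
of $F_2$. So condition (iii) holds, and $e_{\bl}(R/I) = \mu\nu$. If neither the $\mu_i$ nor the
$\nu_j$ are all equal, then the resolution is pure for no positive combination of $\lambda_1$
and $\lambda_2$, and for neither of them alone.
\end{example}


\section{Complexes and inhomogeneous ideals} \label{sec-complexes}

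Our proof of the upper bound made little use of exactness. We now show that it suffices to
have exactness near the generic points of the components that are being counted. The remaining
homology is arbitrary, and its support may have larger dimension.

\begin{theorem} \label{thm-complex}
Let $F_\bullet$ be a bounded complex of finitely generated graded free $R$-modules with
$F_j = 0$ for $j<0$. Let $\fp_1,\dots,\fp_g$ be distinct primes of height $c$ that are minimal
in the support of $\bigoplus_j H_j(F_\bullet)$. Let $\lambda_1,\dots,\lambda_c$ be weights, and
let $z \in \Z^c$ satisfy $z_l \geq \lambda_l(d_b)$ for all $l$ and all
$b \in B_0 \cup \dots \cup B_l$. Then
\[
\sum_{i=1}^g \length \bigl( H_0(F_\bullet)_{\fp_i} \bigr) \, e_{\bl}(R/\fp_i) \leq
\sum_{b \in B_0} \prod_{l=1}^c \bigl(z_l - \lambda_l(d_b)\bigr).
\]
\end{theorem}

\begin{proof}
The primes $\fp_i$ are homogeneous, being minimal primes of a graded module. Take $r = c$. By
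Lemma \ref{lem-flat}, we have $H_j(\wt F_\bullet) = \wt{H_j(F_\bullet)}$. Let $Z$ be the union
of the finite supports of the sheaves $\wt{R/\fp_i}$.

A point $y \in Z$ lies over a prime of height at most $c$ that contains some $\fp_i$, so it
lies over $\fp_i$. A proper generization of $y$ has codimension less than $c$. Hence it lies
over a prime strictly contained in $\fp_i$, at which $F_\bullet$ is exact. So $y$ is an
isolated point of the support of the homology of $\wt F_\bullet$.

It follows that, in the derived category, $\wt F_\bullet \otimes L_z$ is the direct sum of a
complex with homology supported on $Z$ and a complex with homology supported away from $Z$.
Sheaves with finite support have no higher cohomology. So $\HH^0$ of the first summand is the
sum of the stalks of $\wt{H_0(F_\bullet)}$ at the points of $Z$. Filtering
$H_0(F_\bullet)_{\fp_i}$ by copies of its residue field and using Lemma \ref{lem-flat}, we see
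that the dimension of this space is the left-hand side of our claim.

By Proposition \ref{prop-V}, this dimension is at most $\dim_K V(z)_0$. The assumption on $z$
gives $q_z(d_b) \leq j-1$ for $b \in B_j$ with $j \geq 1$, and $q_z(d_b) = 0$ for
$b \in B_0$. Hence $\dim_K V(z)_0$ is the right-hand side.
\end{proof}

As a first application we treat virtual resolutions in the sense of \cite{BES}. Let $X$ be a
smooth projective toric variety and $R$ its Cox ring, graded by the Picard group. The weights
are the curve classes that meet every effective divisor nonnegatively. If $W \subset X$ is a
closed subscheme of codimension $c$, let $e_{\bl}(W)$ be the sum of the numbers
$e_{\bl}(R/\fp)$ over the components of codimension $c$, counted with their multiplicities.

\begin{corollary} \label{cor-toric}
Let $0 \to \mathcal F_p \to \dots \to \mathcal F_0 = \cO_X$ be a resolution of $\cO_W$ by
direct sums of line bundles. Let $z_l$ be the maximum of $\lambda_l(d)$ over the summands
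$\cO_X(-d)$ of $\mathcal F_0,\dots,\mathcal F_l$. Then $e_{\bl}(W) \leq z_1 \cdots z_c$.
\end{corollary}

\begin{proof}
The resolution comes from a complex of graded free $R$-modules whose higher homology is
supported on the irrelevant locus. The primes of the components of $W$ do not contain the
irrelevant ideal, so they are minimal in the support of the total homology. Off the irrelevant
locus, $\Spec R$ is a torus bundle over $X$, so the lengths at these primes are the
multiplicities of the components. Now apply Theorem \ref{thm-complex}.
\end{proof}

For a product of projective spaces, summing as in (\ref{expand}) shows that the class of $W$
is at most $\mathbf M_1 \cdots \mathbf M_c/c!$, coefficient by coefficient. Here $\mathbf M_l$
is the divisor class given by the componentwise maximum of the shifts in
$\mathcal F_0,\dots,\mathcal F_l$.

Our second application involves no grading at all. Let $k$ be algebraically closed, let
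$S = k[x_1,\dots,x_n]$, and let $I \subset S$ be any ideal. Denote by $\nu(I)$ the sum of the
lengths of $S/I$ at the isolated zeros of $I$. Let $A = (a_{li})$ be an $n \times n$ matrix of
nonnegative integers, and let $\deg_l$ be the degree on $S$ for which $\deg_l x_i = a_{li}$.
Take any finite free resolution of $S/I$ with $F_0 = S$ and bases $B_j$. Assign vectors
$d_b = (d_{b,1},\dots,d_{b,n}) \in \Z^n$ to the basis elements in such a way that $d_b = 0$
for $b \in B_0$, and such that the coefficient $f$ of $b$ in $\ffi(b')$, if nonzero, satisfies
$\deg_l f \leq d_{b',l} - d_{b,l}$ for all $l$.

\begin{corollary} \label{cor-affine}
Let $M_l$ be the maximum of $d_{b,l}$ over $b \in B_0 \cup \dots \cup B_l$. Then
\[
\per A \cdot \nu(I) \leq M_1 \cdots M_n.
\]
In particular, if all degrees are the total degree, then $\nu(I) \leq M_1 \cdots M_n/n!$.
\end{corollary}

\begin{proof}
We may assume that no column of $A$ is zero, since otherwise $\per A = 0$. Grade
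$R = S[\tau_1,\dots,\tau_n]$ by $\Z^n$, letting $\deg x_i$ be the $i$-th column $a_i$ of $A$
and $\deg \tau_l$ the $l$-th unit vector. Let $\lambda_l$ be the $l$-th coordinate. Replace
each entry $f$ as above by
\[
\tau^{d_{b'} - d_b} f(x_1/\tau^{a_1},\dots,x_n/\tau^{a_n}) \in R.
\]
This gives a complex of graded free $R$-modules with shifts $d_b$. After inverting the
$\tau_l$ and changing coordinates, it is isomorphic to
$F_\bullet \otimes_k k[\tau_1^{\pm 1},\dots,\tau_n^{\pm 1}]$.

For an isolated zero $\xi$ of $I$, the prime
$\fp_\xi = (x_1 - \xi_1 \tau^{a_1},\dots,x_n - \xi_n \tau^{a_n})$ has height $n$ and contains
no $\tau_l$. Hence it is minimal in the support of the homology, and the length of $H_0$ at
$\fp_\xi$ is the length of $S/I$ at $\xi$. By Example \ref{ex-per},
$e_{\bl}(R/\fp_\xi) = \per A$. Now the claim follows from Theorem \ref{thm-complex}. For the
last statement, let all entries of $A$ be $1$.
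\end{proof}

The generators of $I$ used here need not generate its homogenization. Thus, even for the total
degree, the corollary is not obtained by applying (\ref{classical}) to the homogenized ideal.

\begin{remark}
The inequality $[W] \leq \mathbf M_1 \cdots \mathbf M_c/c!$ makes sense on any smooth
projective variety, for nef divisors $\mathbf M_l$ that dominate the shifts of a resolution by
sums of line bundles. We have proved it only for products of projective spaces. On other toric
varieties we get the bounds of Corollary \ref{cor-toric} instead, and our method depends on the
Cox ring being a polynomial ring. We do not know whether the inequality holds in general.
\end{remark}


\begin{thebibliography}{99}

\bibitem{BES} C.\ Berkesch, D.\ Erman and G.G.\ Smith, {\em Virtual resolutions for a product
of projective spaces}, Algebr.\ Geom.\ {\bf 7} (2020), 460--481.

\bibitem{BF} M.\ Boij and G.\ Fl{\o}ystad, {\em The cone of Betti diagrams of bigraded artinian
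modules of codimension two}, in: Combinatorial aspects of commutative algebra and algebraic
geometry, Abel Symp.\ {\bf 6}, Springer, 2011, 1--16.

\bibitem{BS1} M.\ Boij and J.\ S\"oderberg, {\em Graded Betti numbers of Cohen-Macaulay modules
and the multiplicity conjecture}, J.\ Lond.\ Math.\ Soc.\ {\bf 78} (2008), 85--106.

\bibitem{BS2} M.\ Boij and J.\ S\"oderberg, {\em Betti numbers of graded modules and the
multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory {\bf 6} (2012),
437--454.

\bibitem{CCC} A.\ Caminata, Y.\ Cid-Ruiz and A.\ Conca, {\em Multidegrees, prime ideals, and
non-standard gradings}, arXiv:2208.07238.

\bibitem{Cr} M.\ Crainic, {\em On the perturbation lemma, and deformations},
arXiv:math/0403266.

\bibitem{EE} D.\ Eisenbud and D.\ Erman, {\em Categorified duality in Boij-S\"oderberg theory
and invariants of free complexes}, J.\ Eur.\ Math.\ Soc.\ {\bf 19} (2017), 2657--2695.

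\bibitem{EFS} D.\ Eisenbud, G.\ Fl{\o}ystad and F.-O.\ Schreyer, {\em Sheaf cohomology and free
resolutions over exterior algebras}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 355} (2003), 4397--4426.

\bibitem{ES} D.\ Eisenbud and F.-O.\ Schreyer, {\em Betti numbers of graded modules and
cohomology of vector bundles}, J.\ Amer.\ Math.\ Soc.\ {\bf 22} (2009), 859--888.

\bibitem{HK} J.\ Herzog and M.\ K\"uhl, {\em On the Betti numbers of finite pure and linear
resolutions}, Comm.\ Algebra {\bf 12} (1984), 1627--1646.

\bibitem{HS} J.\ Herzog and H.\ Srinivasan, {\em Bounds for multiplicities}, Trans.\ Amer.\
Math.\ Soc.\ {\bf 350} (1998), 2879--2902.

\bibitem{HM} C.\ Huneke and M.\ Miller, {\em A note on the multiplicity of Cohen-Macaulay
algebras with pure resolutions}, Canad.\ J.\ Math.\ {\bf 37} (1985), 1149--1162.

\bibitem{JR} W.B.\ Jurkat and H.J.\ Ryser, {\em Matrix factorizations of determinants and
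permanents}, J.\ Algebra {\bf 3} (1966), 1--27.

\bibitem{MNR} J.\ Migliore, U.\ Nagel and T.\ R\"omer, {\em Extensions of the multiplicity
conjecture}, arXiv:math/0505229.

\bibitem{MS} E.\ Miller and B.\ Sturmfels, ``Combinatorial Commutative Algebra,'' Graduate
Texts in Mathematics {\bf 227}, Springer, 2005.

\bibitem{R} T.\ R\"omer, {\em Betti numbers and shifts in minimal graded free resolutions},
arXiv:math/0701190.

\end{thebibliography}
\end{document}
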